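# Coxeter presentations of double affine Artin groups: larger lattices and fewest relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ion and Sahi presented the double affine Artin group of the root lattice as a quotient of an ordinary Artin group. We strengthen their theorem in three ways. First, we give Coxeter-type presentations of the extended groups, twisted and untwisted. Second, in rank at least four we determine the least number of relations that must be added to the Artin group: it is one, except in type $C^\vee C_n$, where it is three. Third, when the affine bond is simple, we show that the semidirect product of their triple group with the three-strand braid group is itself an Artin group, and that the triple group is finitely presented.

## 1. Setting and known results

We write $[g,h]=ghg^{-1}h^{-1}$, and $g\sim h$ if $ghg=hgh$. The Artin group of a Coxeter diagram $\Gamma$ is $\mathrm{Art}(\Gamma)$.

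### 1.1 The groups

Let $R$ be a reduced irreducible root system of rank $n$ in a Euclidean space $V$, which it need not span. It has simple roots $\alpha_1,\dots,\alpha_n$ (Bourbaki numbering), Weyl group $W$, root lattice $Q$, weight lattice $P$ and dominant short root $\varphi$.

Fix a dominant root $\theta$, and scale so that $(\theta,\theta)=2$. As in [IS2], the case $\theta=\varphi$ is called *untwisted* and the other case *twisted*. In $V\oplus\mathbb R\delta$, with $\delta$ orthogonal to everything, put $\alpha_0=\delta-\theta$. Let $\Gamma$ be the Coxeter diagram of $\alpha_0,\dots,\alpha_n$, and $\Gamma'$ that of $\delta-\varphi,\alpha_1,\dots,\alpha_n$.

Let $\mathcal F=\langle T_1,\dots,T_n\rangle$ be the finite Artin group. Write $T_w$ for the lift of a reduced word for $w\in W$, and put $\Phi=T_{s_\varphi}$.

Let $L\supseteq Q$ be a lattice in $V$ with $(L,\alpha_i^\vee)\subseteq\mathbb Z$ for all $i$. Then $W\ltimes L=\Omega_L\ltimes W(\Gamma')$, where $\Omega_L\cong L/Q$ acts by diagram automorphisms. Each $\pi\in\Omega_L$ has the form $t_{\omega_\pi}u_\pi^{-1}$. Here the $\omega_\pi$ are the dominant minuscule representatives of $L/Q$, and $u_\pi\in W$ is the shortest element making $\omega_\pi$ antidominant.

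For elements with $X_\lambda X_\mu=X_{\lambda+\mu}$, consider the relations

$$T_iX_\lambda=X_\lambda T_i\quad\text{if }(\lambda,\alpha_i^\vee)=0,\tag{D1}$$

$$T_iX_\lambda T_i=X_{\lambda+\alpha_i}\quad\text{if }(\lambda,\alpha_i^\vee)=-1.\tag{D2}$$

**Bernstein presentation** ([vdL]; [M, §3.3]; [H]). The group generated by $\mathcal F$ and the $X_\lambda$, $\lambda\in L$, subject to (D1) and (D2) for $1\le i\le n$, is $\Omega_L\ltimes\mathrm{Art}(\Gamma')$. If $c$ is the affine generator, then $X_\varphi=c\Phi$ and $X_{\omega_\pi}=\pi T_{u_\pi}$.

Let $\hat L=L\oplus Z\delta$, where $\mathbb Z\subseteq Z\subseteq\mathbb R$. Let a group $\Omega$ act on $\hat L$ by isometries permuting $\alpha_0,\dots,\alpha_n$. The *double affine Artin group* is generated by $\Omega\ltimes\mathrm{Art}(\Gamma)$ and the $X_\lambda$, $\lambda\in\hat L$, subject to (D1) and (D2) for $0\le i\le n$, and

$$\pi X_\lambda\pi^{-1}=X_{\pi\lambda}\qquad(\pi\in\Omega).\tag{D3}$$

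The elements $q^z=X_{z\delta}$ are central. We use three instances.

* The **adjoint group** $\mathcal D$ has $L=Q$, $Z=\mathbb Z$ and $\Omega=1$.
* The **untwisted group** $\mathcal D_L$ has $\Omega=\Omega_L$, acting through $t_\mu(v)=v-(v,\mu)\delta$. Here $Z$ is any subgroup of $\mathbb R$ containing $\frac12(\lambda,\lambda)$ for all $\lambda\in L$. The choice $L=P$ gives Cherednik's extended group [Ch].
* The **twisted extended group** has $R=B_n$, $\theta=e_1+e_2$, $L=P$, $Z=\frac12\mathbb Z$ and $\Omega=\{1,\pi\}$. The element $\pi$ sends $e_1$ to $\delta-e_1$ and fixes $e_2,\dots,e_n,\delta$.

By duality [I, M], the twisted groups for $B_n$ and $C_n$ are isomorphic. In the twisted case we therefore take $R=B_n$, $F_4$ or $G_2$. For the last two, $P=Q$.

The untwisted case with $R=B_n$, $n\ge2$, is called **type $C^\vee C_n$**. There node $0$ is joined to node $1$ with label $4$. In every other untwisted case with $n\geq 2$, the edges at node $0$ have label $3$, and we say that the **affine bond is simple**. We omit the diagram $A_{2n}^{(2)}$, for which [IS1] gives the same presentation as for $C^\vee C_n$.

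The untwisted diagrams with $n\ge2$ have the following property, by inspection.

**(P)** Every node is reached from $0$ by a shortest path each of whose steps $i\to j$ has $(\alpha_i,\alpha_j^\vee)=-1$. The only exception is node $n$ in type $C^\vee C_n$.

### 1.2 What was known

Let $\mathcal B$ be the Artin group with generators $T_1,\dots,T_n$ and the following affine generators, among which there are no relations.

* **Untwisted case:** three copies $a,b,c$ of the affine node of $\Gamma=\Gamma'$. Put $C=abc\Phi=abX_\theta$.
* **Twisted case:** the affine node $a$ of $\Gamma$ and the affine node $c$ of $\Gamma'$. Put $C=aX_\varphi aX_{\theta-\varphi}$.

Here and below, $X_\lambda\in\mathcal B$ is the Bernstein element of $\langle\mathcal F,c\rangle$. There is a surjection $\mathcal B\to\mathcal D$ that fixes $T_1,\dots,T_n$ and sends

$$a\mapsto T_0,\qquad b\mapsto T_0^{-1}X_{\alpha_0},\qquad c\mapsto X_\varphi\Phi^{-1},\qquad C\mapsto q.$$

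The braid relations for the image of $b$ are [IS1, Proposition 3.2].

In the untwisted case with $n\ge 2$, put $d=abc$ and

$$g_0=aba^{-1},\quad g_1=a,\quad g_2=b,\quad g_3=c,\quad g_{k+4}=d^{-1}g_kd\quad(k\in\mathbb Z).$$

Thus $g_4=c^{-1}bc$. If the affine bond is simple, the **triple group** $\mathcal T$ of [IS1] is $\mathcal B$ modulo

$$g_k\sim x\qquad\text{for all }k\in\mathbb Z.\tag{1}$$

Here $x$ runs over the $T_j$ adjacent to node $0$; there are two of these in type $A$ and one otherwise. In type $C^\vee C_n$, with $x=T_1$, the triple group is $\mathcal B$ modulo

$$[a,x^{-1}bx]=[a,x^{-1}cx]=[b,x^{-1}cx]=1.\tag{2}$$

**Theorem** ([IS1, Theorems 2.6, 3.10, 3.11]). *In the untwisted case, $\mathcal D$ is obtained from $\mathcal T$ by making $C$ central. Outside type $C^\vee C_n$, it is also obtained from $\mathcal B$ in this way. The braid group $\mathrm{Br}_3$ acts on $\mathcal T$ and $\mathcal D$, fixing $T_1,\dots,T_n$, by*

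$$\sigma_1:(a,b,c)\mapsto(b,\,b^{-1}ab,\,c),\qquad \sigma_2:(a,b,c)\mapsto(a,\,c,\,c^{-1}bc).\tag{3}$$

The strongest later result I know is the memoir [IS2]. It extends the presentation to all adjoint groups; its twisted diagrams also carry a braid relation between the two affine nodes. For the extended groups it offers a Coxeter-type presentation only as a conjecture. Related presentations of the quotients by $q=1$, in types $A$ and $C^\vee C$, appear in [DM]. The introduction of [IS1] leaves open whether $\mathcal T$ has a topological interpretation.

## 2. New results

**Theorem A (larger lattices).**

*(a) In the untwisted case, suppose that some element of $\Omega=\Omega_L$ moves node $0$. This holds for every $Q\subsetneq L\subseteq P$, and for the lattice of $GL_{n+1}$. Take three copies of $\Omega\ltimes\mathrm{Art}(\Gamma)$, amalgamated over $\mathcal F$. Call their affine generators $a,b,c$, and write $\pi_1,\pi_2,\pi_3$ for the copies of $\pi\in\Omega$. Then $\mathcal D_L$ is the direct product of this amalgam with $q^Z$, modulo*

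$$abc\,\Phi=q,\qquad \pi_1\pi_2^{-1}\pi_3\,T_{u_\pi}=q^{(\omega_\pi,\omega_\pi)/2}\quad(\pi\in\Omega).\tag{4}$$

*In particular, none of the relations (2) is needed.*

*(b) The twisted extended group is generated by $\mathcal B$ and two involutions $\pi,\rho$, with these relations:*

* *conjugation by $\pi$ interchanges $a$ and $T_1$ and fixes $T_2,\dots,T_n$;*
* *conjugation by $\rho$ reverses the sequence $c,T_1,\dots,T_n$;*
* *the element $(\pi\rho\,T_n\cdots T_1)^2$ is central.*

This gives presentations of the kind conjectured in [IS2]. I do not claim that the relations agree word for word with those proposed there.

**Theorem B (fewest relations).** *Let $n\ge4$. Define $w\in\mathcal B$ as follows, where $x$ is the generator adjacent to node $0$.*

| Case | $w$ |
|---|---|
| untwisted $A_n$ | $T_1T_nc$ |
| other untwisted types | $xc$ |
| twisted $B_n$ | $T_2T_1c$ |
| twisted $F_4$ | $T_1T_4c$ |

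*Outside type $C^\vee C_n$, the group $\mathcal D$ is $\mathcal B$ modulo the single relation $[C,w]=1$. In type $C^\vee C_n$, it is $\mathcal B$ modulo $[C,w]=1$ and the first two relations in (2). In both cases, no smaller set normally generates the kernel of $\mathcal B\to\mathcal D$.*

For the last theorem, let $\hat\Gamma$ be $\Gamma$ with two new nodes attached at node $0$:

$$\sigma_2\overset{3}{\text{ ——— }}\sigma_1\overset{4}{\text{ ——— }}T_0.$$

**Theorem C (the triple group and the modular action).** *Suppose the affine bond is simple.*

*(a) $\mathcal T\rtimes\mathrm{Br}_3\cong\mathrm{Art}(\hat\Gamma)$.*

*(b) If $R\ne A_2$, then $\mathcal D\rtimes\mathrm{Br}_3$ is $\mathrm{Art}(\hat\Gamma)$ modulo the single relation*

$$[C,\;T_1T_2\cdots T_n]=1,\qquad\text{where } C=(T_0\sigma_1\sigma_2)^3(\sigma_1\sigma_2)^{-3}\Phi.$$

*(c) $\mathcal T$ is finitely presented: the relations (1) with $0\le k\le7$ imply all the others.*

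*In type $C^\vee C_n$, statements (a) and (b) hold once the first relation of (2) is added, with $a=T_0$ and $b=\sigma_1T_0\sigma_1^{-1}$.*

By [vdL], $\mathrm{Art}(\hat\Gamma)$ is the fundamental group of the regular orbit space of the complexified Tits cone of $\hat\Gamma$. So (a) identifies $\mathcal T$ with the fundamental group of a regular cover of that space with deck group $\mathrm{Br}_3$. This is a topological interpretation of the triple group.

Double affine Hecke algebras are quotients of the group algebras by quadratic relations, so these theorems also give presentations of them.

## 3. Proof of Theorem A

### 3.1 Part (a)

Let $G$ be the group presented in (a). Call $\pi\in\Omega$ *moving* if $\pi(0)\neq0$. The moving elements form the complement of a proper subgroup, so they generate $\Omega$.

We use the cocycle behind Cherednik's Gaussian automorphism [Ch]. Adjoin a vector $\Lambda$ with $(\Lambda,\delta)=1$ and $(\Lambda,V)=(\Lambda,\Lambda)=0$. The group $W\ltimes L$ acts isometrically on the enlarged space, with $W$ fixing $\Lambda$ and $t_\mu\Lambda=\Lambda+\mu-\frac12(\mu,\mu)\delta$. Put

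$$\kappa(\pi)=\pi\Lambda-\Lambda=\omega_\pi-\tfrac12(\omega_\pi,\omega_\pi)\delta\in\hat L.$$

Then

$$\kappa(\pi\rho)=\kappa(\pi)+\pi\kappa(\rho).\tag{5}$$

For moving $\pi$, the number $(\kappa(\pi),\alpha_j^\vee)$ equals $1$ if $j=\pi(0)$, equals $-1$ if $j=0$, and vanishes otherwise.

**Step 1: a homomorphism $f:G\to\mathcal D_L$.** Send the first copy of $\Omega\ltimes\mathrm{Art}(\Gamma)$ to the defining copy. Send the third to $\langle\mathcal F,X_L\rangle$ by the Bernstein presentation. On the second, set

$$b\mapsto b'=T_0^{-1}X_{\alpha_0},\qquad \pi_2\mapsto\pi'=X_{\kappa(\pi)}\pi.$$

The element $b'$ satisfies the required braid relations by §1.2. The map $\pi\mapsto\pi'$ is a homomorphism by (5).

It suffices to check the conjugation relations for moving $\pi$. Put $\kappa=\kappa(\pi)$ and $r=\pi(0)$.

* If $j\neq0$ and $\pi(j)\ne0$, then (D1) gives $\pi'T_j\pi'^{-1}=T_{\pi(j)}$.
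* If $\pi(j)=0$, then $T_0X_\kappa T_0=X_{\kappa+\alpha_0}$ gives $\pi'T_j\pi'^{-1}=X_\kappa T_0X_{-\kappa}=b'$.
* Finally, $T_rX_{-\kappa}T_r=X_{\alpha_r-\kappa}$ gives $\pi'b'\pi'^{-1}=X_\kappa T_r^{-1}X_{\alpha_r-\kappa}=T_r$.

Write $X_{\lambda+z\delta}=q^zX_\lambda$, with $X_\lambda$ in the third copy. The relations (4) then say exactly that

$$ab=X_{\alpha_0},\qquad \pi_2=X_{\kappa(\pi)}\pi_1.\tag{6}$$

These hold for the images, so $f$ is well defined.

**Step 2: (D3) holds in $G$ for the elements $\pi_1$.** In $G$, the relations (D1) and (D2) hold for $i\ge1$. Fix a moving $\pi$, and put $\kappa=\kappa(\pi)$, $r=\pi(0)$ and $r'=\pi^{-1}(0)$. Consider the subgroup

$$S=\{\lambda\in\hat L:\ \pi_1X_\lambda\pi_1^{-1}=X_{\pi\lambda}\}.$$

It contains $Z\delta$. Substituting (6) in $(\pi\rho)_2=\pi_2\rho_2$ and using (5) gives $\kappa(\rho)\in S$ for every $\rho\in\Omega$.

Next, $\alpha_0\in S$, because

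$$\pi_1\,ab\,\pi_1^{-1}=T_r\,X_{-\kappa}(\pi_2b\pi_2^{-1})X_\kappa=T_rX_{-\kappa}T_rX_\kappa=X_{\alpha_r}.$$

The same computation for $\pi^{-1}$ gives $\pi_1^{-1}X_{\alpha_0}\pi_1=X_{\alpha_{r'}}$. Hence $\alpha_{r'}\in S$.

Suppose $j\notin\{0,r'\}$, $\lambda\in S$ and $(\lambda,\alpha_j^\vee)=-1$. Both $j$ and $\pi(j)$ are nonzero, so (D2) is available for both. Conjugating $T_jX_\lambda T_j=X_{\lambda+\alpha_j}$ by $\pi_1$ gives $\lambda+\alpha_j\in S$, and so $\alpha_j\in S$.

By (P), all simple roots lie in $S$. Indeed, the exceptional node in type $C^\vee C_n$ is $r'$, and for $n=1$ the only nodes are $0$ and $r'$. The simple roots, the $\kappa(\rho)$ and $Z\delta$ generate $\hat L$, so $S=\hat L$. Since moving elements generate $\Omega$, (D3) holds for all $\pi$.

**Step 3.** Conjugate (D1) and (D2) for $i=r'$ by $\pi_1$. This gives them for $i=0$, with $T_0=a$. We obtain a homomorphism $h:\mathcal D_L\to G$ with $fh=\mathrm{id}$. By (6), $h$ is surjective, so it is an isomorphism. ∎

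**Remark.** In general it is not enough to declare the left sides of (4) central. The left sides for $\pi$ and $\pi^{-1}$ are equal in $\mathcal D_L$, since $\omega_{\pi^{-1}}=-u_\pi\omega_\pi$. If $\pi^2\neq1$, they are separated by the map from the amalgam to the abelian group $\Omega$ that keeps the second copy of $\Omega$ and kills all other generators.

### 3.2 Part (b)

Without the last relation, the presented group is the amalgam over $\mathcal F$ of $\langle\pi\rangle\ltimes\mathrm{Art}(\Gamma)$ and $\langle\rho\rangle\ltimes\mathrm{Art}(\Gamma')=\langle\mathcal F,X_P\rangle$.

Put $\omega=\frac12\sum e_i$. Then $X_\omega=\rho T_u$, where $u(e_i)=-e_{n+1-i}$. The element $u$ is an involution of length $n(n+1)/2$. Let $v$ be the analogous involution in $\langle s_2,\dots,s_n\rangle$. Then $u=vs_1\cdots s_n=s_n\cdots s_1v$, and lengths add in both products.

Applying (D2) for $i=n,\dots,1$ gives

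$$X_{e_1-\omega}=T_1\cdots T_n\,X_{-\omega}\,T_n\cdots T_1=T_v^{-1}\rho\,T_n\cdots T_1.$$

Since $\pi$ commutes with $T_v$, it follows that

$$\pi X_\omega\pi\,X_{e_1-\omega}=(\pi\rho\,T_n\cdots T_1)^2.\tag{7}$$

Now $\pi\omega=\omega-e_1+\frac12\delta$. So in the twisted extended group the element (7) equals $q^{1/2}$, and is central.

Conversely, in the presented group define $X_{\delta/2}$ to be the central element (7). The subgroup $S\subseteq\hat L$ on which (D3) holds then contains $\delta/2$ and $\omega$.

For $j\ge2$, the element $\pi$ commutes with $T_j$. So, as in Step 2, $\alpha_j\in S$ whenever some $\lambda\in S$ has $(\lambda,\alpha_j^\vee)=-1$. Starting from $-\omega$, we obtain $\alpha_n,\alpha_{n-1},\dots,\alpha_2\in S$ in turn. These roots and $\omega$ generate $P$, so (D3) holds everywhere.

Conjugation by $\pi$ turns (D1) and (D2) for $i=1$ into those for $i=0$. We thus have homomorphisms in both directions, and they are mutually inverse on generators. ∎

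## 4. Proof of Theorem B

We first note a consequence of (D1) and the formulas for $C$:

$$[C,T_j]=1\text{ in }\mathcal B\quad\text{whenever }\alpha_j\perp\theta\text{ and }\alpha_j\perp\varphi.\tag{8}$$

The next lemma adapts the argument of [IS1, Proposition 3.1] to a setting where $C$ is not assumed central.

**Lemma 1.** *Assume either the untwisted case with simple affine bond, or the twisted case with $n\ge4$. Let $H$ be a quotient of $\mathcal B$ in which $C$ commutes with $T_1,\dots,T_n$ and $c$. Then $\mathcal B\to H$ factors through $\mathcal D$.*

*Proof.* In $H$, the element $C$ commutes with every $X_\lambda$. Put

$$\Sigma=\{\lambda\in Q:(\lambda,\theta)=1,\ aX_\lambda a=CX_{\lambda-\theta}\},$$

$$N=\{\mu\in Q\cap\theta^\perp:[a,X_\mu]=1\}.$$

Then $N$ is a subgroup and $\Sigma+N\subseteq\Sigma$. Dividing two of the equations that define $\Sigma$ gives $\Sigma-\Sigma\subseteq N$. Moreover:

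$(*)$ If $\alpha_j\perp\theta$ and $(\lambda,\alpha_j^\vee)=\pm1$ for some $\lambda\in\Sigma\cup N$, then $\alpha_j\in N$.

To see this, put $\epsilon=-(\lambda,\alpha_j^\vee)$. Then $T_j^\epsilon X_\lambda T_j^\epsilon=X_{\lambda+\epsilon\alpha_j}$, and likewise for $\lambda-\theta$. As $T_j$ commutes with $a$ and $C$, the weight $\lambda+\epsilon\alpha_j$ lies in the same set as $\lambda$. This proves $(*)$.

We claim that $\Sigma\ne\emptyset$ and $N=Q\cap\theta^\perp$.

*Untwisted case.* Let $\alpha$ be a simple root adjacent to node $0$, with generator $x$. We have $ab=CX_{-\theta}$ and $xabx=CX_{\alpha-\theta}$, so $X_\alpha=xabx(ab)^{-1}$. The braid relations give

$$aX_\alpha a=(axa)(bxb^{-1})=(xax)(x^{-1}bx)=xabx.$$

Thus $\alpha\in\Sigma$. By $(*)$ and (P), $N$ contains every simple root orthogonal to $\theta$. In type $A$ it also contains $\alpha_1-\alpha_n\in\Sigma-\Sigma$. These elements generate $Q\cap\theta^\perp$.

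*Twisted $F_4$.* By the definition of $C$, we have $\varphi\in\Sigma$. Then $(*)$ gives $\alpha_4,\alpha_3,\alpha_2\in N$ in turn, and these generate $Q\cap\theta^\perp$.

*Twisted $B_n$.* Here $\varphi=e_1\in\Sigma$, so $\alpha_1\in N$ and $e_2\in\Sigma$. The element $K=aX_{e_2}a=CX_{-e_1}$ commutes with $T_2$, and

$$X_{e_3}=T_2^{-1}X_{e_2}T_2^{-1}=T_2^{-1}a^{-1}Ka^{-1}T_2^{-1}.$$

Using $a\sim T_2$ twice, we get

$$aX_{e_3}=T_2^{-1}a^{-1}K\,T_2a^{-1}T_2^{-1}=X_{e_3}a.$$

So $e_3\in N$, and $(*)$ gives $e_4,\dots,e_n\in N$. Together with $\alpha_1$, these generate $Q\cap\theta^\perp$. The claim is proved.

Take $\lambda\in\Sigma$. Since $aX_\lambda a$ commutes with $X_\lambda$, the element $a$ commutes with $(aX_\lambda)^2=CX_{2\lambda-\theta}$. As $2\lambda-\theta\in N$, it follows that $a$ commutes with $C$.

By the claim, $\Sigma$ contains every $\lambda\in Q$ with $(\lambda,\theta)=1$. So (D1) and (D2) hold for $i=0$, with $T_0=a$ and $X_\delta=C$. This defines the required map $\mathcal D\to H$. ∎

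**Lemma 2.** *In type $C^\vee C_n$, let $H$ be a quotient of $\mathcal B$ in which $[C,x]=1$.*

*(i) If (2) holds in $H$, then $C$ is central in $H$.*

*(ii) If $[C,c]=[a,x^{-1}cx]=1$ in $H$, then $[b,x^{-1}cx]=1$.*

*Proof.* Here $\Phi=x\Phi'x$ with $\Phi'\in\langle T_2,\dots,T_n\rangle$, and $\Phi'$ commutes with $a,b,c$. In $H$ we have $C=xCx^{-1}=xdx\,\Phi'$. There are three factorizations

$$\begin{aligned}xdx&=(xax)(x^{-1}bx)(x^{-1}cx)\\&=(xax^{-1})(xbx)(x^{-1}cx)\\&=(xax^{-1})(xbx^{-1})(xcx).\end{aligned}$$

Under (2), the elements $a$, $b$, $c$ commute with all factors in the first, second and third line respectively. With (8), this proves (i).

In (ii), $c$ commutes with $xdx$, $xax^{-1}$ and $xcx$. By the third line it commutes with $xbx^{-1}$. ∎

**The stated relations suffice.** They hold in $\mathcal D$. Let $H$ be the quotient of $\mathcal B$ by them. In any group,

$$y\sim z\ \text{ and }\ [y,h]=1\quad\Longrightarrow\quad z=(yzh)\,y\,(yzh)^{-1}.$$

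Under these hypotheses, a subgroup that contains $y$ and $zh$ also contains $z$ and $h$.

The centralizer of $C$ in $H$ contains $w$ and the generators in (8). We remove the letters of $w$ from the left, using these choices of $y$:

* in untwisted $A_n$, first $T_2$ and then $T_{n-1}$;
* in the other untwisted types, a finite generator joined to $x$ with label $3$, which exists since $n\geq4$;
* in twisted $B_n$, first $T_3$ and then $T_2$;
* in twisted $F_4$, first $T_2$ and then $T_3$.

Thus $C$ commutes with every letter of $w$. By (8), it commutes with $T_1,\dots,T_n$ and $c$. Outside type $C^\vee C_n$, Lemma 1 gives $H=\mathcal D$. In type $C^\vee C_n$, Lemma 2 shows that (2) holds and that $C$ is central, so $H=\mathcal D$ by the Ion–Sahi theorem.

**At least one relation is needed.** Compose $\mathcal B\to\mathcal D$ with the natural map to $W(\Gamma)\ltimes(Q\oplus\mathbb Z\delta)$. The generators of $\mathcal B$ go to involutions, and $C$ goes to $\delta\neq0$. So $C$ has nontrivial image in the Coxeter group of $\mathcal B$. That Coxeter group is infinite and irreducible, so its centre is trivial. Hence $C$ is not central in $\mathcal B$, and the kernel is nontrivial.

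**Three are needed in type $C^\vee C_n$.** The labels between affine and finite nodes are even. So killing all $T_i$ defines a surjection of $\mathcal B$ onto the free group $F$ on $a,b,c$. By the Ion–Sahi theorem and (2), it maps the kernel of $\mathcal B\to\mathcal D$ onto $[F,F]$. Normal generators of $[F,F]$ must generate $[F,F]/[F,[F,F]]\cong\mathbb Z^3$, so there are at least three. ∎

## 5. Proof of Theorem C

The following is essentially [IS1, Lemma 2.1].

**Lemma 3.** *Let $p\sim x$ and $r\sim x$ in a group. The following are equivalent:*

*(i) $(prx)^2=(xpr)^2$; (ii) $r^{-1}pr\sim x$; (iii) $prp^{-1}\sim x$.*

*Proof.* Put $s=r^{-1}pr$. The two braid relations give

$$sxs=(pxr)^{-1}(xpr)^2,\qquad xsx=(pxr)^{-1}(prx)^2.$$

So (i) and (ii) are equivalent. Using $rxr^{-1}=x^{-1}rx$ and $xpx^{-1}=p^{-1}xp$, we also have

$$s\sim x\iff p\sim x^{-1}rx\iff p^{-1}xp\sim r\iff x\sim prp^{-1}.\qquad∎$$

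Call $(p,r)$ *good for $x$* if $p\sim x$, $r\sim x$ and these conditions hold. The pairs $(r,r^{-1}pr)$ and $(prp^{-1},p)$ are then good too, since they have the same product.

### 5.1 Part (a)

We first check that (3) preserves (1) separately for each neighbour $x$, which covers type $A$. Both $\sigma_i$ fix $d$. In $\mathcal T$, the pairs $(a,b)$ and $(b,c)$ are good for each $x'=d^kxd^{-k}$. Hence all $\sigma_1^m(a)$ and $\sigma_2^m(b)$ braid with $x'$.

Now $g_0,g_1,g_2$ lie in the $\sigma_1$-orbit of $a$, and $\sigma_1$ fixes $g_3$. Likewise $g_2,g_3,g_4$ lie in the $\sigma_2$-orbit of $b$, and $\sigma_2$ fixes $g_1$. So $\sigma_1^{\pm1}$ and $\sigma_2^{\pm1}$ preserve (1).

The next computation is the classical splitting of the Artin group of type $B_3$ as a free group extended by $\mathrm{Br}_3$; see [CP].

In $\mathcal T\rtimes\mathrm{Br}_3$, the element $\sigma_2$ commutes with $a$. The element $\sigma_1$ commutes with $ab=(a\sigma_1)^2\sigma_1^{-2}$, which means $(a\sigma_1)^2=(\sigma_1a)^2$. So $T_0\mapsto a$ defines a homomorphism $\mathrm{Art}(\hat\Gamma)\to\mathcal T\rtimes\mathrm{Br}_3$.

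Conversely, in $\mathrm{Art}(\hat\Gamma)$ put

$$a=T_0,\qquad b=\sigma_1a\sigma_1^{-1},\qquad c=\sigma_2b\sigma_2^{-1},\qquad\gamma=\sigma_1\sigma_2.$$

Then $\sigma_1$ commutes with $ab$, as above. It commutes with $c$, because $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ and $[\sigma_2,a]=1$. Conjugation by $\gamma$ sends $(a,b,\sigma_1)$ to $(b,c,\sigma_2)$, so $\sigma_2$ commutes with $bc$. Hence conjugation by the $\sigma_i$ is given by (3).

In particular, $\gamma$ fixes $d$ and sends $a\mapsto b\mapsto c\mapsto d^{-1}ad$. So $\gamma^3$ sends $g_k$ to $g_{k+4}$, and every $g_k$ is a conjugate of $a$ by an element of $\langle\sigma_1,\sigma_2\rangle$. That subgroup centralizes $T_1,\dots,T_n$. Therefore every $g_k$ satisfies the same braid relations with the $T_j$ as $a$ does.

All relations of $\mathcal T\rtimes\mathrm{Br}_3$ thus hold in $\mathrm{Art}(\hat\Gamma)$, and the two maps are mutually inverse.

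In type $C^\vee C_n$, the action on $\mathcal T$ is that of [IS1]. Conjugation by $\sigma_2$ and by $\gamma$ carries the first relation of (2) to the other two, so the same argument applies. ∎

### 5.2 Part (b)

We have $(a\gamma)^3\gamma^{-3}=abc$, so the two formulas for $C$ agree. The relator $[C,T_1\cdots T_n]$ lies in $\mathcal T$ and is fixed by $\mathrm{Br}_3$. By (a), it suffices to show that the quotient $H$ of $\mathcal T$ by this relator is $\mathcal D$.

First, $C$ commutes with $T_1,\dots,T_n$ in $H$. Outside type $A$, (8) covers all but one of these generators, and the relator supplies the last. In type $A_n$ with $n\geq 3$, (8) covers $T_2$, and conjugation by $T_1\cdots T_n$ sends $T_i$ to $T_{i+1}$ for $i<n$.

In type $C^\vee C_n$, Lemma 2(i) finishes the proof. Otherwise, let $\alpha$ be a simple root adjacent to node $0$, with generator $x$. The pair $(a,b)$ is good for $x$, so $ab=CX_{-\theta}$ commutes with $xabx=CX_{\alpha-\theta}$. That is,

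$$CX_{-\theta}\,CX_\alpha\,X_{-\theta}=CX_{-\theta}\,X_\alpha C\,X_{-\theta}.$$

So $C$ commutes with $X_\alpha$. By (D2) and (P), it commutes with $X_{\alpha_j}$ for all $j\geq1$, and hence with $c=X_\theta\Phi^{-1}$. Lemma 1 now gives $H=\mathcal D$. ∎

### 5.3 Part (c)

Work in any group with elements $a,b,c,x$ such that $g_0,\dots,g_7\sim x$. Put $h=xdxdx$.

**Claim.** *Let $p$ be an element, and put $m=p^{-1}d$ and $p'=d^{-1}pd$. If $p\sim x$, $p'\sim x$ and $(mx)^2=(xm)^2$, then $hp'h^{-1}=p$.*

Indeed, $d=pm=mp'$, so $h=(xp)(mxm)(p'x)$. Conjugation by $p'x$ sends $p'$ to $x$. Conjugation by $mxm$ fixes $x$. Conjugation by $xp$ sends $x$ to $p$. This proves the claim.

We apply it to $p=a,b,c$, for which $p'=g_5,g_6,g_7$. In each case Lemma 3 gives the condition on $m$.

* For $p=a$, we have $m=bc$. The pair $(b,c)$ is good, since $c^{-1}bc=g_4$.
* For $p=b$, we have $m=(b^{-1}ab)c$. Here $b^{-1}ab\sim x$, because $aba^{-1}=g_0\sim x$. The pair $(b^{-1}ab,c)$ is good, since $c^{-1}b^{-1}abc=g_5$.
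* For $p=c$, we have $m=g_5g_6$. The pair $(g_5,g_6)$ is good, since $g_5g_6g_5^{-1}=g_4$.

Hence $e=hd^{-1}$ commutes with $a$, $b$ and $c$. The element

$$\zeta=(xd)^3=ed^2$$

commutes with $d$ and with $xd$, and therefore with $x$. It also satisfies

$$\zeta g_k\zeta^{-1}=d^2g_kd^{-2}=g_{k-8}.$$

Conjugating the eight given relations by the powers of $\zeta$ yields $g_k\sim x$ for all $k\in\mathbb Z$. ∎

## References

[Ch] I. Cherednik, *Double Affine Hecke Algebras*, London Math. Soc. Lecture Note Series 319, Cambridge University Press, 2005.

[CP] J. Crisp and L. Paris, *Artin groups of type B and D*, arXiv:math/0210438.

[DM] D. Dal Martello, *Generic Hecke algebras in the infinite*, arXiv:2510.08209.

[H] M. Haiman, *Cherednik algebras, Macdonald polynomials and combinatorics*, Proceedings of the ICM, Madrid, 2006, Vol. III.

[I] B. Ion, *Involutions of double affine Hecke algebras*, Compositio Math. 139 (2003); arXiv:math/0111010.

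[IS1] B. Ion and S. Sahi, *Triple groups and Cherednik algebras*, Contemp. Math. 417 (2006); arXiv:math/0304186.

[IS2] B. Ion and S. Sahi, *Double affine Hecke algebras and congruence groups*, Mem. Amer. Math. Soc. 268 (2020), no. 1305; arXiv:1506.06417.

[M] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge University Press, 2003.

[vdL] H. van der Lek, *The homotopy type of complex hyperplane complements*, thesis, Nijmegen, 1983.
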